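\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.80]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lx}{\mathcal{L}_\xi}

\title{Affine fluids in $f(Q,T)$ gravity:\\ spatial homogeneity from the conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Singh combined $f(Q,T)=Q+\beta T$ with the affine equation of state (EoS) $p=n\rho-m$ and the standard conservation law, assuming a flat FLRW metric. We treat this problem for an arbitrary trace coupling, $f=\alpha Q+h(T)$, and assume no symmetry. Conservation fixes $h$ up to two constants and makes the density uniform. Our main result is that it also makes the geometry homogeneous: every asymptotically de Sitter solution with complete slices and nonvanishing coupling is a Bianchi or Kantowski--Sachs universe. This holds for all $n>-1/3$ outside a discrete set of rational numbers, and hence for all but finitely many $n\in[0,1]$. For the linear Lagrangian without the conservation law, including general relativity, the same proof shows that uniform density implies spatial homogeneity, again outside a discrete set of sound speeds. No algebraic condition is imposed on the shear or on the Weyl tensor. We also identify the sound speed that decides the stability of the published fit.
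\end{abstract}

\section{Introduction}\label{sec:1}
The discovery of cosmic acceleration \cite{riess,perlmutter} has prompted a long search for alternatives to the cosmological constant. One family of proposals describes gravity by the non-metricity scalar $Q$ \cite{bhk}. Xu et al.\ \cite{xu} allowed the Lagrangian to depend also on the trace $T$ of the energy-momentum tensor. The resulting $f(Q,T)$ theories are now regularly fitted to data; see \cite{koussour} for a recent example.

The affine EoS $p=n\rho-m$ describes dark matter and dark energy by one fluid with constant sound speed \cite{balbi}. Garg and Singh \cite{gs} studied it for $f=Q+\beta T$. They postulated a flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) metric and the usual continuity equation, derived a Hubble rate, and fitted it to observations. They judged stability by the condition $0\le n\le1$, which presupposes the usual Euler equation as well. Since conservation of matter does not follow from the field equations, one should ask which spacetimes satisfy all of these equations together.

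The closest earlier work concerns $f(R,T)$ gravity. Alvarenga et al.\ \cite{alvarenga} found the power-law coupling that preserves the FLRW continuity equation for $m=0$. Bertini and Velten \cite{bv} required conservation for an arbitrary gradient of $T$ and were left with a linear coupling. It is also known that conservation forces the coupling to vanish wherever $\rho-p$ varies in space; see \cite{santos} and the references there. These results leave the geometry undetermined. A uniform density still appears to allow gravitational waves, and in linear theory it does allow all of them. In general relativity (GR), the results known to us that pass from uniform density to a homogeneous metric need a further restriction. Examples are vanishing shear \cite{clarkson}, spherical symmetry \cite{herrera}, and the Szekeres--Szafron form of the metric \cite{spero}.

In this paper we remove such restrictions for universes that approach de Sitter space. The idea is to regard the expansion history as the input of a control system, in the manner of Fliess \cite{fliess}. The affine fluid introduces a non-integer power of the scale factor at late times. This power splits the single condition of uniform density into many independent conditions, and we show that only homogeneous geometries satisfy them all.

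Section~\ref{sec:2} sets out the field equations and states the theorem. Section~\ref{sec:3} contains the proof. Section~\ref{sec:4} discusses the physical consequences and the fit of \cite{gs}, and Section~\ref{sec:5} concludes.

\section{Mathematical formalism in $f(Q,T)$ gravity}\label{sec:2}
We use the action and conventions of \cite{xu,gs},
\begin{equation}
\int\sqrt{-g}\,d^4x\left[\frac{f(Q,T)}{16\pi}+\mathcal{L}_m\right],
\end{equation}
in which GR corresponds to $f=-Q$. Matter is a perfect fluid with four-velocity $u^a$, Lagrangian $\mathcal{L}_m=p$, no hypermomentum, and
\begin{equation}
p=n\rho-m,\qquad n>-1 .
\end{equation}
All fields are smooth, $\nabla$ is the Levi-Civita derivative, and a dot means $u^a\nabla_a$. Throughout we assume
\[
\chi\equiv\rho+p\ne0,\qquad \theta\equiv\nabla_au^a>0 .
\]
For every $f$ and every flat torsion-free connection, the metric and connection field equations imply the balance law \cite[Eq.~(18)]{loo}
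\begin{equation}\label{balance}
8\pi\nabla^aT_{ab}+\nabla^a(f_T\chi u_au_b)+\tfrac12f_T\nabla_bT=0 .
\end{equation}
The next statement adapts the arguments of \cite{alvarenga,bv,santos} to this law.

\begin{proposition}\label{prop}
Let $f$ be arbitrary and put $\epsilon=(1-n)/[2(1+n)]$.

(i) If $\dot\rho+\theta\chi=0$, then $f_T|\chi|^{\epsilon}$ is constant along each flow line.

(ii) If $\nabla^aT_{ab}=0$, $n\neq1$ and $f_T\ne0$, then the flow is geodesic and irrotational, and $\rho$ and $\theta$ are constant on the hypersurfaces orthogonal to it.
\end{proposition}
\begin{proof}
Contract (\ref{balance}) with $u^b$ and use $\dot\chi+\theta\chi=\dot p$. This gives $\chi\dot f_T=-\frac12f_T(\dot\rho-\dot p)=-\epsilon f_T\dot\chi$, which is (i). In case (ii) we have $\nabla^a(\chi u_au_b)=-\nabla_bp$, so (\ref{balance}) becomes $\chi\dot f_Tu_b=\epsilon f_T\nabla_b\chi$. Hence $u_b=-\nabla_b\rho/\dot\rho$, where $\dot\rho=-\theta\chi\neq0$. The pressure has no spatial gradient, so the flow is geodesic. The acceleration of $u$ is minus the spatial gradient of $\ln|\dot\rho|$. Thus $\dot\rho$, and with it $\theta$, is constant on the level surfaces of $\rho$.
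\end{proof}

Because $|\chi|$ decreases during the expansion, part (i) shows that $f=Q+\beta T$ is incompatible with the continuity equation unless $\beta(1-n)=0$. One must therefore change the coupling or give up conservation. We treat both choices.

For $f=\alpha Q+h(T)$ with $\alpha\ne0$, the connection drops out and the field equations read \cite{loo}
\begin{equation}\label{einstein}
G_{ab}=(\rho_e+p_e)u_au_b+p_eg_{ab},\qquad
-\alpha\rho_e=8\pi\rho+h'\chi-\frac h2,\qquad
-\alpha p_e=8\pi p+\frac h2 .
\end{equation}

\paragraph{Model I: conserved matter.} Suppose $\nabla^aT_{ab}=0$ and $h'\neq0$ on the solution, with $n>-1/3$ and $n\ne1$. We have $T=[(3n-1)\chi-4m]/(1+n)$, and Proposition~\ref{prop} gives $h'=C|\chi|^{-\epsilon}$ with $C\neq0$. This excludes $n=1/3$, for which $T$ is constant. On the range of $T$ reached by the solution, integration gives
\begin{equation}\label{hsol}
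h=h_0+2C\,\frac{3n-1}{3n+1}\,\chi|\chi|^{-\epsilon},\qquad
-\alpha\rho_e=8\pi\rho-\frac{h_0}{2}+\frac{2C}{1+3n}\,\chi|\chi|^{-\epsilon}.
\end{equation}
For $m=0$ this is the coupling of \cite{alvarenga}.

\paragraph{Model II: linear coupling and uniform density.} Suppose $h=\beta T$ with $\beta\ne-8\pi$, and do not impose conservation. Then $\rho_e+p_e=-(8\pi+\beta)\chi/\alpha\neq0$, and $p_e-n_e\rho_e$ is constant, where
\begin{equation}\label{ne}
n_e=\frac{(16\pi+3\beta)n-\beta}{16\pi+3\beta-\beta n}.
\end{equation}
We assume that $n_e$ is finite, that $n_e>-1$, and that $\rho$ has no gradient orthogonal to $u$. The effective fluid is conserved by the Bianchi identity, so the conclusions of Proposition~\ref{prop}(ii) follow as before. For $\alpha=-1$ and $\beta=0$ this model is GR with an affine fluid.

\medskip
In both models, let $\Sigma$ be a connected level surface of $\rho$. On the region swept out by the flow lines through $\Sigma$, the metric is
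\begin{equation}\label{metric}
ds^2=-dt^2+a^2(t)\,\hat g_{ij}(t,x)\,dx^idx^j,\qquad H=\dot a/a=\theta/3,
\end{equation}
and the volume form of $\hat g$ does not depend on $t$. In Model I we have $\chi\propto a^{-3(1+n)}$, and in Model II $\chi\propto a^{-3(1+n_e)}$. Hence
\begin{equation}\label{rhoe}
\rho_e=\Lambda+B_1a^{-3\kappa}+B_2a^{-2-2\kappa},\qquad B_1\ne0,\qquad
\kappa=\begin{cases}(1+3n)/2&\text{(Model I)},\\ 1+n_e&\text{(Model II)},\end{cases}
\end{equation}
with constants $\Lambda,B_1,B_2$. In Model II, $B_2=0$.

Define the shear endomorphism $\sigma$ by $\partial_t\hat g=2\hat g\sigma$, and write $|\sigma|^2=\tr\sigma^2$. Let $\R$ be the scalar curvature of $\hat g$ and $S$ its trace-free Ricci endomorphism. Equations (\ref{einstein}) become
\begin{align}
&\dv\sigma=0, &&3H^2=\rho_e+\tfrac12|\sigma|^2-\tfrac12a^{-2}\R,\label{constr}\\
&\dot\sigma=-3H\sigma-a^{-2}S, &&3\dot H+3H^2+|\sigma|^2=-\tfrac12(\rho_e+3p_e).\label{evol}
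\end{align}
It follows that $|\sigma|^2$ and $\R$ are functions of $t$ alone.

We call a solution \emph{asymptotically de Sitter} if it exists for all large $t$, $\Lambda>0$, $a\to\infty$, and $\hat g$ converges to a Riemannian metric $\hat g_\infty$, locally uniformly with all spatial derivatives. This is the usual form of cosmic no-hair behaviour \cite{starobinsky,rendall}. Nothing is assumed about $\hat g_\infty$.

\begin{theorem}\label{main}
There is a set $\mathcal E$ of positive rational numbers, with no accumulation point in $(0,\infty)$, that has the following property. Consider an asymptotically de Sitter solution of Model I or Model II with complete slices and $\kappa\notin\mathcal E$. Then the isometry group of its universal cover acts transitively on every slice $t=\mathrm{const}$. The solution is thus locally a Bianchi or Kantowski--Sachs universe, with the fluid orthogonal to the surfaces of homogeneity.
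\end{theorem}

The set $\mathcal E$ is independent of all other parameters. The last sentence of the theorem is the standard classification of spatially homogeneous spacetimes \cite{em,collins}.

\section{Constraints on inhomogeneous solutions}\label{sec:3}
We first show that the data at $t=\infty$ obey an infinite family of constraints. We then solve these constraints, and finally carry the resulting symmetry back to finite times. In this section $D$ is the Levi-Civita derivative of the spatial metric. Estimates $O(a^{-s})$ hold on compact subsets of $\Sigma$, together with all spatial derivatives.

\subsection{The hierarchy of invariants}
Choose units with $\Lambda=3$, and put $\Pi=a^3\sigma$ and $y=(B_1/3)^{1/3}a^{-\kappa}$, with the real cube root. Let a prime denote $d/da$. Then
\begin{equation}\label{sys}
\hat g'=\frac{2\hat g\Pi}{a^4H},\qquad \Pi'=-\frac SH,\qquad
H^2=1+y^3+a^{-2}\Big(\tilde B_2y^2-\frac{\R}{6}\Big)+\frac{|\Pi|^2}{6a^6},
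\end{equation}
where $\tilde B_2$ is a constant. At late times $H$ is bounded below and $S$ is bounded. Hence $\Pi=O(a)$, $H\to1$ and $\hat g'=O(a^{-3})$. Put $c(a)=\int_{a_0}^ada/H=O(a)$. Since $(\Pi+cS)'=cS'=O(a^{-2})$, the limit
\begin{equation}\label{piinf}
\Pi_\infty=\lim_{a\to\infty}\,(\Pi+cS)
\end{equation}
exists. It is symmetric and trace-free. It is also divergence-free, because $\dv S=d\R/6=0$.

On pairs $(g,\Pi)$ consisting of a metric and a symmetric trace-free endomorphism, consider the two flows
\begin{equation}
\text{drift: }(g,\Pi)\mapsto(ge^{2\tau\Pi},\Pi),\qquad
\text{kick: }(g,\Pi)\mapsto(g,\Pi-\tau S(g)).
\end{equation}
Let $X$ and $Y$ be their generators. They act as derivations on polynomials in $g_{ij}$, $g^{ij}$, $\Pi^i{}_j$ and their derivatives, with $g\Pi$ understood to be symmetrized. The derivation $X$ raises the degree in $\Pi$ by one, and $Y$ lowers it by one. Because $H$ is constant in space, every such polynomial $F$ obeys
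\begin{equation}\label{hier}
aF'=H^{-1}\big(a^{-3}XF+aYF\big)
\end{equation}
along a solution.

Let $F_0=|\Pi|^2$. For a word $w$ in the letters $X,Y$, let $wF_0$ be the scalar obtained by applying its letters to $F_0$ from right to left. Write $|w|$ for the length of $w$ and $\emptyset$ for the empty word. We call a pair $(g,\Pi)$ \emph{admissible} if $\dv\Pi=0$, $\R$ is constant, and every $wF_0$ is constant.

\begin{lemma}\label{finite}
There is an integer $M$ such that, if $wF_0$ is constant for all $|w|\le M$, then it is constant for all $w$.
\end{lemma}
\begin{proof}
We use the Ritt--Raudenbush theorem \cite{kolchin}. It states that radical differential ideals satisfy the ascending chain condition in a ring of differential polynomials over $\mathbb Q$ with finitely many indeterminates and finitely many commuting derivations. Apply it to the polynomials $\partial_i(wF_0)$. For some $M$, each of them has a power in the differential ideal generated by those with $|w|\le M$. It therefore vanishes wherever these vanish identically.
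\end{proof}

\subsection{The late-time expansion}
The following is a two-variable version of the expansions of \cite{starobinsky,rendall}. In the last equation of (\ref{sys}) we evaluate $\R$ and $|\Pi|^2$ at a fixed point of $\Sigma$. This does not change the actual solution, and it makes the coefficients of $1/H$ below constant in space.

\begin{lemma}\label{expansion}
Suppose that $1/\kappa$ is not an integer. There are formal series
\[
\hat g=\hat g_\infty+\sum_{r\ge2,\;l\ge0}g_{rl}\,a^{-r}y^l,\qquad
\Pi=\sum_{r\ge-1,\;l\ge0}\Pi_{rl}\,a^{-r}y^l,\qquad
\frac1H=(1+y^3)^{-1/2}+\sum_{r\ge2,\;l\ge0}\eta_{rl}\,a^{-r}y^l
\]
that solve (\ref{sys}) as series in the two variables $a^{-1}$ and $y$. For every $s$, each actual field differs by $O(a^{-s})$ from the sum of its terms with $r+\kappa l<s$.
\end{lemma}
\begin{proof}
The operator $a\,d/da$ multiplies $a^{-r}y^l$ by $-(r+\kappa l)$. The terms of $\hat g$ and $1/H$ with index $r\ge2$ are determined by the terms of $\hat g$ and $1/H$ with index at most $r-2$ and those of $\Pi$ with index at most $r-3$. The coefficient $\Pi_{r-1,l}$ is obtained by dividing the $(r,l)$ coefficient of $S/H$ by $r-1+\kappa l$. This divisor vanishes only for $(r,l)=(1,0)$, and $S/H$ has no terms with $r=1$. The recursion therefore has a unique solution for each choice of $\Pi_{00}$.

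Let $\delta$ denote the difference between an actual field and a sufficiently long truncation of its series. Suppose $\delta\hat g=O(a^{-s})$ and $\delta\Pi=O(a^{1-s})$, as holds for $s=0$. Then (\ref{sys}) gives $\delta(1/H)=O(a^{-s-2})$ and $\delta\hat g'=O(a^{-s-3})$. Hence $\delta\hat g=O(a^{-s-2})$ and $\delta\Pi'=O(a^{-s-2})$. So $\delta\Pi$ has a limit, which we remove at the first step by the choice of $\Pi_{00}$. Then $\delta\Pi=O(a^{-s-1})$, and $s$ has increased by two. Induction completes the proof.
\end{proof}

\subsection{Separation of the constraints}
If the word $w$ contains $i$ letters $X$ and $k$ letters $Y$, put $e(w)=3i-k$. For an integer $N\ge-2$, consider families of formal series $L_w=a^{e(w)-N}\sum_{l\ge0}L_{w,l}\,y^l$ that satisfy
\begin{equation}\label{lead}
L_w'=u_XL_{Xw}+u_YL_{Yw},\qquad L_w=0\ \text{ for }|w|>N+4,
\end{equation}
where $u_X=a^{-4}/\zeta$, $u_Y=1/\zeta$ and $\zeta=(1+y^3)^{1/2}$. If $\zeta^{-1}=\sum_l\gamma_ly^l$, the differential equation reads
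\begin{equation}\label{coef}
\big(e(w)-N-\kappa l\big)L_{w,l}=\sum_{l'\le l}\gamma_{l-l'}\,(L_{Xw,l'}+L_{Yw,l'}).
\end{equation}

\begin{lemma}\label{indep}
(i) If $\kappa$ is irrational and $L_\emptyset=0$, then $L_w=0$ for all $w$.

(ii) There are an integer $l_N$ and a set with no accumulation point in $(0,\infty)$ such that, for $\kappa$ outside this set, the conditions $L_{\emptyset,l}=0$ for $l\le l_N$ imply $L_w=0$ for all $w$.
\end{lemma}
\begin{proof}
(i) By (\ref{coef}) and downward induction on $|w|$, the series converge for large $a$. Fix a large $a_1$ and define iterated integrals by
\[
I_\emptyset=1,\qquad I_{wX}=\int_{a_1}^au_XI_w\,da,\qquad I_{wY}=\int_{a_1}^au_YI_w\,da .
\]
Repeated integration of (\ref{lead}) gives the finite sum $L_\emptyset=\sum_wL_w(a_1)I_w$. It suffices to show that the $I_w$ are linearly independent. We prove this over the field $\mathbb K=\mathbb R(a,\zeta)$, by the argument of Deneufch\^atel et al.\ \cite{ddms}. As $\kappa$ is irrational, $a$ and $\zeta$ are algebraically independent. The field is closed under differentiation because $a\zeta'=-3\kappa(\zeta^2-1)/(2\zeta)$.

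Order the words by length and then lexicographically. If there is a nontrivial relation $\sum_w b_wI_w=0$ over $\mathbb K$, choose one whose largest word $w_0$ is as small as possible, and normalize $b_{w_0}=1$. Its derivative involves only smaller words, so it is the trivial relation:
\[
b_w'+u_Xb_{wX}+u_Yb_{wY}=0\qquad\text{for all }w .
\]
Thus $b_w$ is constant when $|w|=|w_0|$. Clearly $w_0\ne\emptyset$. Deleting its last letter gives an element $b\in\mathbb K$ with $b'=c_Xu_X+c_Yu_Y$, where the constants $c_X,c_Y$ are not both zero.

Expand $b$ as a Laurent series in $a$ with coefficients in $\mathbb R(\zeta)$. For $k=-3$ or $k=1$, the coefficient $q(\zeta)$ of $a^k$ satisfies
\[
2k\zeta q-3\kappa(\zeta^2-1)\frac{dq}{d\zeta}=\text{a nonzero constant}.
\]
A pole of $q$ away from $\zeta=\pm1$ is impossible, since the derivative term would have a pole of higher order. A pole of order $d$ at $\zeta=\pm1$ requires $k+3\kappa d=0$. A polynomial of degree $d$ requires $2k-3\kappa d=0$. Both are impossible for irrational $\kappa$, which proves (i).

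(ii) The equations (\ref{coef}) with $l=0$ do not involve $\kappa$. They define a finite-dimensional space $V$ of vectors $(L_{w,0})$. Exclude the values $\kappa=(e(w)-N)/l$ with $|w|\le N+4$ and $l\ge1$, which accumulate only at zero. Each vector in $V$ then extends to a unique solution. Each $L_{\emptyset,l}$ is a linear form on $V$ whose coefficients are rational functions of $\kappa$. By (i), we can choose $\dim V$ of these forms that are independent at one irrational value of $\kappa$. Their determinant is a nonzero rational function of $\kappa$. We exclude its finitely many zeros and take $l_N$ to be the largest index chosen.
\end{proof}

\begin{lemma}\label{admissible}
There is a set $\mathcal E$ as in Theorem~\ref{main} such that $(\hat g_\infty,\Pi_\infty)$ is admissible whenever $\kappa\notin\mathcal E$.
\end{lemma}
\begin{proof}
Put the reciprocals of the positive integers into $\mathcal E$. Fix $x,\bar x\in\Sigma$ and let $\phi_w(a)=(wF_0)(a,x)-(wF_0)(a,\bar x)$. Then $\phi_\emptyset\equiv0$, because $|\sigma|^2$ is constant in space. By Lemma~\ref{expansion}, each $\phi_w$ has a double series, and these series satisfy (\ref{hier}).

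Give the term $a^{-r}y^l$ of $\phi_w$ the \emph{level} $r+e(w)$. The scalar $wF_0$ has degree $2+i-k$ in $\Pi$, and it vanishes if this number is negative. Hence $r\ge k-i-2$, and every level is at least $2i-2\ge-2$. Terms of level $N$ can occur only if $|w|\le2i+2\le N+4$.

Suppose that all terms of level less than $N$ vanish, and let $L_w$ be the part of $\phi_w$ of level $N$. Since $1/H-1/\zeta$ contains only terms with $r\ge2$, equation (\ref{hier}) shows that $L_w$ solves (\ref{lead}). In the series of $\phi_\emptyset$ only $r\ge N$ occurs, and the coefficients with a given value of $r+\kappa l$ sum to zero.

If $\kappa$ is irrational, this gives $L_\emptyset=0$, and Lemma~\ref{indep}(i) applies. If $\kappa$ is rational, a coincidence $N+\kappa l=r+\kappa l'$ with $r>N$ and $l\le l_N$ forces $\kappa$ to have denominator at most $l_N$. Add these values to $\mathcal E$, together with the rational values excluded in Lemma~\ref{indep}(ii). For the remaining rational $\kappa$ we get $L_{\emptyset,l}=0$ for $l\le l_N$, and part (ii) applies. In both cases the terms of level $N$ vanish.

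We repeat this for $N=-2,\dots,3M$, with $M$ from Lemma~\ref{finite}. There are finitely many steps, so $\mathcal E$ has no accumulation point in $(0,\infty)$. We obtain $\phi_w=O(a^{e(w)-3M-1})$ for every $w$. For $|w|\le M$, the finite Taylor expansion of the kick gives
\[
\big[(wF_0)(\hat g,\Pi+cS)\big]^{x}_{\bar x}
=\sum_k\frac{(-c)^k}{k!}\,\phi_{Y^kw}=O(a^{e(w)-3M-1})\longrightarrow0 .
\]
By (\ref{piinf}), $wF_0$ is constant for the limiting pair when $|w|\le M$. By Lemma~\ref{finite}, it is constant for all $w$. We already know that $\dv\Pi_\infty=0$ and that $\R(\hat g_\infty)$ is constant.
\end{proof}

\subsection{The geometry of the limiting data}
\begin{lemma}\label{geometry}
An admissible pair $(g,\Pi)$ on a connected three-manifold is locally homogeneous. That is, near each point the Killing fields of $g$ that preserve $\Pi$ span the tangent space.
\end{lemma}
\begin{proof}
\emph{Step 1: drifts and kicks preserve admissibility.} Along either flow, $wF_0$ is an entire function of $\tau$ at each point. Its Taylor coefficients are of the form $w'F_0$, so it stays constant in space. A kick leaves $\R$ unchanged and preserves $\dv\Pi=0$. A drift changes $\dv\Pi$ by $-\frac\tau2\,d|\Pi|^2=0$. Along a drift, therefore, $d\R/d\tau=-2\tr(\Pi S)=YF_0$, which is constant in space.

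Both flows are invertible and preserve the symmetries of the pair. We may thus replace the pair by any of its images. If $\Pi=0$, then either $S=0$ and $g$ has constant curvature, or a kick makes $\Pi$ nonzero. So we assume $\Pi\ne0$.

\emph{Step 2: frame formulas.} Let $e_1,e_2,e_3$ be a local orthonormal frame with $\Pi e_i=\lambda_ie_i$. For $(ijk)$ cyclic, write
\[
[e_i,e_j]=A_{ji}e_i-A_{ij}e_j+\nu_ke_k .
\]
The Koszul formula gives $\langle D_{e_j}e_i,e_j\rangle=A_{ij}$ and $\langle D_{e_i}e_j,e_k\rangle=\frac12(\nu_j+\nu_k-\nu_i)$. The sectional curvatures are then
\begin{equation}\label{K}
K_{ij}=-e_iA_{ij}-e_jA_{ji}-A_{ij}^2-A_{ji}^2-A_{ki}A_{kj}
+\tfrac14(\nu_i-\nu_j)^2+\tfrac12\nu_k(\nu_i+\nu_j)-\tfrac34\nu_k^2 .
\end{equation}
Under a drift,
\[
e_i\mapsto e^{-\tau\lambda_i}e_i,\qquad
A_{ij}\mapsto e^{-\tau\lambda_i}(A_{ij}+\tau e_i\lambda_j),\qquad
\nu_k\mapsto e^{2\tau\lambda_k}\nu_k .
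\]

\emph{Step 3: the eigenvalues are constant.} Work first where they are distinct. The drifted scalar curvature $\R(\tau)=2(K_{12}+K_{23}+K_{13})$ is an exponential polynomial in $\tau$, and it is the same at all points. By (\ref{K}) and $\sum_i\lambda_i=0$, its coefficient of $\tau^2e^{-2\tau\lambda_i}$ is
\[
-2\big[2(e_i\lambda_j)^2+3(e_i\lambda_j)(e_i\lambda_k)+2(e_i\lambda_k)^2\big].
\]
This quadratic form is negative definite. If the eigenvalues had a nonzero derivative at some point, one of these coefficients would be nonzero nearby. Then $-2\lambda_i$ would lie in the fixed finite set of exponents of $\R(\tau)$, so $\lambda_i$ would be locally constant. Since $\tr\Pi$ and $\tr\Pi^2$ are constant, the other eigenvalues would be locally constant too, a contradiction.

Where two eigenvalues coincide, $\tr\Pi^3$ takes an extreme value for the given $\tr\Pi^2$, so its gradient vanishes there as well. Hence $\tr\Pi^3$, and so each eigenvalue, is constant.

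Applying this to all kicks of the pair shows that $\tr(\Pi S)$ and $\tr(\Pi^2S)$ are constant. The same holds after any drift. With constant eigenvalues, the drifted curvatures are
\begin{align}
K_{ij}(\tau)={}&\tfrac14\nu_i^2e^{4\tau\lambda_i}+\tfrac14\nu_j^2e^{4\tau\lambda_j}-\tfrac34\nu_k^2e^{4\tau\lambda_k}
-\big(A_{ki}A_{kj}+\tfrac12\nu_i\nu_j\big)e^{-2\tau\lambda_k}\nonumber\\
&-\big(e_iA_{ij}+A_{ij}^2-\tfrac12\nu_j\nu_k\big)e^{-2\tau\lambda_i}
-\big(e_jA_{ji}+A_{ji}^2-\tfrac12\nu_i\nu_k\big)e^{-2\tau\lambda_j},\label{Ktau}
\end{align}
and the condition $\dv\Pi=0$ reads
\begin{equation}\label{div}
(\lambda_k-\lambda_i)A_{ki}+(\lambda_k-\lambda_j)A_{kj}=0 .
\end{equation}
If all $A_{ij}$ and $\nu_k$ are constant, the frame is locally a left-invariant frame on a Lie group, and the lemma follows. We now distinguish three cases.

\emph{Step 4: distinct nonzero eigenvalues.} The constancy of $\tr S$, $\tr(\Pi S)$ and $\tr(\Pi^2S)$ makes the diagonal entries of $S$ constant, by Vandermonde's determinant. So $K_{ij}(\tau)=\R(\tau)/6-S_{kk}(\tau)$ is constant in space for each $\tau$. The six exponents $4\lambda_i$, $-2\lambda_i$ are distinct. By (\ref{Ktau}), each $\nu_k$ is constant, and then so is each product $A_{ki}A_{kj}$. By (\ref{div}), $A_{kj}$ is a fixed nonzero multiple of $A_{ki}$. Hence all $A_{ij}$ are constant.

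\emph{Step 5: eigenvalues $(\lambda,0,-\lambda)$.} The $K_{ij}(\tau)$ are again constant in space. After a drift we have $\det(\Pi+bS)=-\lambda^2S_{22}(\tau)\,b+O(b^2)$. If $S_{22}(\tau)\ne0$ for some $\tau$, a small kick leads to Step 4. Otherwise
\[
3S_{22}(\tau)=K_{12}(\tau)+K_{23}(\tau)-2K_{13}(\tau)=0\qquad\text{for all }\tau .
\]
Equation (\ref{div}) gives $A_{21}=A_{23}\equiv v$, $A_{12}=-2A_{13}$ and $A_{32}=-2A_{31}$. The coefficients of $e^{\pm4\lambda\tau}$ in $S_{22}$ give $\nu_1=\nu_3=0$, and its constant term gives $e_2v=\nu_2^2$. The coefficient of $e^{-2\lambda\tau}$ in $K_{23}$ and that of $e^{2\lambda\tau}$ in $K_{12}$ show that $A_{13}$ and $A_{31}$ are constant. The constant term of $K_{13}$ shows that $\frac34\nu_2^2+v^2$ is constant.

The $e_2$ component of the Jacobi identity is
\[
e_2\nu_2+(A_{21}+A_{23})\nu_2=e_3A_{12}-e_1A_{32}+A_{31}A_{12}-A_{13}A_{32},
\]
and its right side now vanishes. Thus $e_2\nu_2=-2v\nu_2$, and
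\[
0=e_2\big(\tfrac34\nu_2^2+v^2\big)=-v\nu_2^2 .
\]
The pair $(\nu_2,v)$ can therefore take only finitely many values, so it is constant.

\emph{Step 6: eigenvalues $(2\lambda,-\lambda,-\lambda)$.} If some drift followed by a kick separates the eigenvalues, Step 4 or Step 5 applies. Otherwise, after any drift, $\Pi+bS$ has a repeated eigenvalue for every $b$. For small $b$, subtracting this eigenvalue leaves a matrix of rank one. Let $S_\perp$ be the block of $S$ on $e_1^\perp$, and let $\mathbf s=(S_{12},S_{13})^{\mathsf T}$. The rank condition gives
\[
b\,S_\perp^{\rm tf}=\frac{b^2\,(\mathbf s\mathbf s^{\mathsf T})^{\rm tf}}{3\lambda+O(b)},
\]
where tf denotes the trace-free part. Hence $S_\perp^{\rm tf}=0$ and $\mathbf s=0$. So after any drift $S$ is a multiple of $\Pi$, and this multiple is constant because $\tr(\Pi S)$ is. In particular, $K_{23}(\tau)$ is constant in space.

By (\ref{div}), $A_{21}=A_{31}=0$ and $A_{13}=-A_{12}$. Thus $e_1$ is geodesic and divergence-free. The coefficients of $e^{8\lambda\tau}$ and $e^{-4\lambda\tau}$ in $K_{23}(\tau)$ show that $\nu_1$ and
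\[
\varsigma^2=A_{12}^2+\tfrac14(\nu_2-\nu_3)^2
\]
are constant. The numbers $\pm\varsigma$ are the eigenvalues of the shear of $e_1$.

If $\varsigma=0$, then $e_1$ is a unit Killing field with constant twist. By O'Neill's formula, its local orbit space has constant curvature $K_{23}+\frac34\nu_1^2$. The curvature of the connection form dual to $e_1$ is a constant multiple of the area form. So the local Killing fields of the orbit space lift to Killing fields that commute with $e_1$. Together with $e_1$ they span the tangent space, and they preserve $\Pi$.

If $\varsigma\ne0$, choose $e_2,e_3$ to diagonalize the shear of $e_1$. Then $\nu_2=\nu_3$, and $A_{12}$ is a nonzero constant. On $e_1^\perp$, the trace-free operator $J=De_1$ obeys the Riccati equation
\[
D_{e_1}J+J^2=-\mathrm{Rm}(\cdot,e_1)e_1 .
\]
Here $J^2$ is a multiple of the identity by the Cayley--Hamilton theorem, and so is the right side because $S\propto\Pi$. Hence $D_{e_1}J=0$. The frame is then parallel along $e_1$, which means $\nu_1=2\nu_2$. This holds after every drift, so $\nu_1e^{4\lambda\tau}=2\nu_2e^{-2\lambda\tau}$ for all $\tau$, and all $\nu_k$ vanish. The Codazzi equations of the surfaces orthogonal to $e_1$ now give $S_{12}=2A_{12}A_{23}$ and $S_{13}=-2A_{12}A_{32}$. Therefore $A_{23}=A_{32}=0$, and all structure functions are constant.
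\end{proof}

\subsection{The solution at finite times}
We now finish the proof of Theorem~\ref{main}. The analogous extension of symmetries from infinity in vacuum is treated in \cite{paetz}.

Pass to the universal cover of $\Sigma$, and fix any time $t_0$ at which the solution is defined. Since $|\sigma|$ is constant in space and integrable in time, the metrics $\hat g(t)$ with $t\ge t_0$ are uniformly equivalent to $\hat g_\infty$. In particular, $\hat g_\infty$ is complete. By Lemmas~\ref{admissible} and~\ref{geometry}, the pair $(\hat g_\infty,\Pi_\infty)$ is locally homogeneous and hence real analytic. Local Killing fields of a simply connected analytic Riemannian manifold extend globally \cite{nomizu}, and by analyticity the extensions still preserve $\Pi_\infty$. Let $\xi$ be such a field, taken independent of $t$. We show that $\Lx\hat g=0$.

First, the Lie derivatives decay faster than any power of $a$. Both $\Lx\hat g$ and $\Lx(\Pi+cS)$ tend to zero. Suppose they are $O(a^{-s})$ and $O(a^{1-s})$ respectively, as holds for $s=0$. Then $\Lx\Pi=O(a^{1-s})$. Equation (\ref{sys}) gives
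\[
(\Lx\hat g)'=O(a^{-s-3}),\qquad \big(\Lx(\Pi+cS)\big)'=c\,\Lx S'=O(a^{-s-2}).
\]
Integration from infinity increases $s$ by two, so the estimates hold for all $s$.

Next we use an energy estimate. Put $W=D\sigma$ and $Z=S/a$, and let $\Gamma$ denote the Christoffel symbols of $\hat g$. Since $\tr\sigma=0$ and $\dv\sigma=0$, the variation of the Ricci tensor is $-\Delta\sigma$ plus terms linear in $\sigma$ and in the curvature. In three dimensions the curvature is determined by $S$ and $\R$. Hence
\begin{gather*}
\partial_t\hat g=2\hat g\sigma,\qquad \partial_t\Gamma=\hat g*W,\qquad \dot\sigma=-3H\sigma-a^{-1}Z,\\
\dot W=-3HW-a^{-1}DZ+W*\sigma,\qquad
\dot Z=-HZ-a^{-1}D^iW_i+Z*\sigma+a^{-1}\R*\sigma ,
\end{gather*}
where $*$ denotes linear combinations of contractions with $\hat g$ and its inverse. Apply $\Lx$ to this system. The functions $a,H,\R$ are constant in space, and the commutator $[\Lx,D]$ is algebraic in $\Lx\Gamma$. The result is a homogeneous linear symmetric hyperbolic system for the Lie derivatives of $\hat g,\Gamma,\sigma,W,Z$. If $U$ is the sum of their squared $\hat g$-norms, then
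\[
\partial_tU=-2a^{-1}D^i\langle\Lx W_i,\Lx Z\rangle+O(U).
\]
The constant in $O(U)$ is uniform for $t\ge t_0$ on compact subsets of $\Sigma$.

Let $d$ be the $\hat g_\infty$-distance from a point, so that $|Dd|_{\hat g}\le C_0$ almost everywhere for $t\ge t_0$. Put $\varrho(t)=\varrho_0+C_0\int_{t_0}^tdt/a$. This function is bounded, because $H\to1$. Choose a smooth nondecreasing function $\psi$ that vanishes exactly on $(-\infty,0]$, and define
\[
E(t)=\int\psi\big(\varrho(t)-d\big)\,U\,d\mathrm{vol}_{\hat g}.
\]
The integrand is supported in a fixed compact set, and the volume form does not depend on $t$. After an integration by parts, the term containing $\dot\varrho$ dominates the flux term, since $2|\Lx W||\Lx Z|\le U$. Therefore $\dot E\ge-C_1E$ for some constant $C_1$, and
\[
E(t_0)\le e^{C_1(t-t_0)}E(t).
\]
The right side tends to zero, because $E$ decays faster than any power of $a$ and $H\to1$. As $t_0$ and $\varrho_0$ are arbitrary, $U\equiv0$.

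Thus $\xi$ is a Killing field of the spacetime. These fields span the tangent spaces of the slices, and they are complete because the slices are. The group they generate acts transitively on each slice. This proves Theorem~\ref{main}. \qed

\section{Physical and dynamical properties of the models}\label{sec:4}
\subsection{The physical behaviour of the conserved fluid}
By (\ref{rhoe}) and (\ref{constr}), the flat FLRW solutions of Model I have
\begin{equation}
H^2(z)=H_0^2\left[\Omega_1(1+z)^{3(1+n)}+\Omega_2(1+z)^{3(1+3n)/2}+1-\Omega_1-\Omega_2\right].
\end{equation}
This is the Hubble rate compatible with the continuity equation, and it reduces to that of \cite{alvarenga} for $n=0$. It could be fitted to distance data. However, Proposition~\ref{prop} shows that these universes contain no density contrast at any order. Theorem~\ref{main} adds that, for $\kappa\notin\mathcal E$, the asymptotically de Sitter solutions contain no inhomogeneous gravitational radiation of any amplitude or wavelength.

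The conclusion cannot be strengthened to isotropy. Take $\hat g$ flat and $\Pi$ constant and nonzero in (\ref{sys}), and let $\chi\propto a^{-3(1+n)}$. This gives Bianchi I solutions that satisfy all the hypotheses of the theorem.

One further local condition does give isotropy, for every $\kappa$ and with no asymptotic assumption. If a single flow line is shear-free, or if the shear decays at spatial infinity, then $\sigma\equiv0$ because $|\sigma|$ is constant on each slice. Equation (\ref{evol}) then gives $S=0$, so the metric is FLRW.

\subsection{Cosmographic parameters of the linear model}
For the linear coupling, the flat FLRW solutions have the familiar affine form \cite{balbi}
\begin{equation}\label{HII}
H^2(z)=H_0^2\left[\Omega(1+z)^{3(1+n_e)}+1-\Omega\right],\qquad
3(1+n_e)=\frac{6(1+n)(8\pi+\beta)}{16\pi+3\beta-\beta n}.
\end{equation}
The exponent is the one fitted in \cite{gs}. That fit therefore describes the non-conserved fluid. Only $H_0$, $\Omega$ and $n_e$ enter (\ref{HII}), so the expansion history cannot determine $\beta$ and $n$ separately. This is an instance of the absorption of separable trace terms into the matter sector \cite{fc}.

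With or without uniform density, (\ref{einstein}) is the Einstein--Euler system with squared sound speed $n_e$. The stability and causality condition is thus $0\le n_e\le1$. For $\beta>-4\pi$ it reads
\begin{equation}
\frac{\beta}{16\pi+3\beta}\le n\le1 .
\end{equation}
The present deceleration and jerk parameters are
\begin{equation}
q_0=-1+\tfrac32(1+n_e)\Omega,\qquad j_0=1+\tfrac92n_e(1+n_e)\Omega .
\end{equation}
For $\Omega>0$, a value $j_0<1$ therefore signals a gradient instability. Substituting the median values of \cite{gs} into (\ref{ne}) gives $n_e\simeq0.029$ for the chronometer data and $n_e\simeq-0.029$ for the joint data. The joint median is unstable, in agreement with the value $j_0=0.9614$ reported there.

\section{Conclusions}\label{sec:5}
We have studied an affine fluid in $f=\alpha Q+h(T)$ gravity without assuming any symmetry. When the fluid is conserved and the coupling does not vanish, $h$ must have the form (\ref{hsol}). For all but finitely many $n\in[0,1]$, every asymptotically de Sitter solution with complete slices is then spatially homogeneous. The homogeneity postulated in \cite{gs} thus becomes a consequence of the equations, and the conservative theory cannot describe a universe with structure. For the linear coupling without conservation, and for GR, uniform density alone implies spatial homogeneity under the same global hypotheses when $1+n_e\notin\mathcal E$.

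The result has three limitations. First, the set $\mathcal E$ is not explicit, and our construction places the dust value $n=0$ of Model I in it. We do not know whether inhomogeneous solutions exist for those values of $\kappa$. Second, smooth convergence at late times is a hypothesis of the theorem. Third, for Lagrangians that are not of the form $\alpha Q+h(T)$, we have shown only that the density and the expansion rate are uniform. No new fit to data has been made.

\end{document}
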